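\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmks}{Remarks}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sump}{\sideset{}{'}\sum}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of the Theorem of Friedlander and Iwaniec\\ on the Coordinates of Gaussian Primes}
\author{Claude}
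\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

Every prime $p\equiv1\pmod 4$ has exactly one representation $p=4k^2+\ell^2$ in positive integers. This has been known since Fermat and Euler, but our knowledge of the arithmetic of $k$ and $\ell$ is much more recent. E.~Fouvry and H.~Iwaniec [FoIw] counted the primes $p$ for which $\ell$ is prime, and in fact they allowed an arbitrary weight on one coordinate. J.~Friedlander and H.~Iwaniec [FrIw1] made one coordinate a square, and J.~Merikoski [Me] has placed it in any set of density $x^{-\delta}$ with $\delta$ small. L.~Grimmelt [Gr] added to [FoIw] a congruence condition on $p$, with modulus up to a power of $\log x$.

Weights on both coordinates were introduced by Friedlander and Iwaniec in [FrIw2]. They evaluated
\begin{equation}\label{G}
G(x)=\mathop{\sum\sum}_{4k^2+\ell^2\le x}\beta_k\gamma_\ell\,\Lambda(4k^2+\ell^2),
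\end{equation}
saving any power of $\log x$, when $\gamma_\ell$ is supported on primes and $\beta_k$ is a sieve weight of level $x^\theta$ with $\theta<1/12$. This yields infinitely many $p$ with $\ell$ prime and $k$ almost-prime. B.~Green and M.~Sawhney [GS] have since reached $k$ and $\ell$ both prime by means of Gowers norms, and N.~Achenjang and K.~Woo [AW] have extended their work to several linear forms. These two papers obtain the relative error $(\log\log x)^2/\log x$ and do not contain the theorem of [FrIw2], of which we know no proof other than the original one.

We give here a short proof of that theorem. It also enlarges the range of $\theta$ and asks less of $\gamma_\ell$. Let
\begin{equation}\label{beta}
\beta_k=\sum_{h\mid k}\lambda_h,
\end{equation}
where $|\lambda_h|\le1$ and $\lambda_h$ vanishes unless $h$ is squarefree and $h\le x^\theta$. Let $\gamma_\ell$ be supported on odd primes, with
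\begin{equation}\label{gamma}
|\gamma_\ell|\le\log\ell,\qquad \sum_{\ell\le t}\gamma_\ell=t+O_B\bigl(t(\log t)^{-B}\bigr)\quad\text{for all } t\ge2,\ B\ge2 .
\end{equation}
Write $\chi$ for the non-principal character modulo $4$, and put
\begin{equation}\label{kappa}
\kappa=\prod_p\Bigl(1-\frac{\chi(p)}{(p-1)(p-\chi(p))}\Bigr),\qquad V=\sum_h\lambda_hg(h).
\end{equation}
Here $g$ is multiplicative, $g(p)=1/(p-2)$ for $p\equiv1\pmod4$, and $g(p)=1/p$ for the other primes.

\begin{thm}[Main Theorem]
Let $0<\theta<1/10$. Under the conditions \eqref{beta} and \eqref{gamma} we have, for every $A\ge2$,
\begin{equation}\label{MT}
G(x)=\kappa Vx+O\bigl(x(\log x)^{-A}\bigr).
\end{equation}
The implied constant depends on $\theta$, $A$ and the constants in \eqref{gamma}.
\end{thm}

\begin{rmks}
The single case $\theta=1/12$ contains the Main Theorem of [FrIw2], uniformly in $\theta<1/12$. In that paper $\gamma_\ell$ must also satisfy a Siegel--Walfisz condition in arithmetic progressions, of which \eqref{gamma} retains only the modulus $1$.
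\end{rmks}

It is easier to prove a stronger statement, in which neither weight appears. Let $\rho(d)$ count the roots of $\nu^2+1\equiv0\pmod d$, so that $\rho(p)=1+\chi(p)$. For $q$ even and $\ell\le\sqrt x$ put
\begin{equation}\label{E}
E(q,\ell)=\sum_{\substack{0<k\le\sqrt{x-\ell^2}\\ q\mid k}}\Lambda(k^2+\ell^2)-\frac{H_q}{q}\sqrt{x-\ell^2},
\qquad H_q=\frac{4\kappa}{\pi}\prod_{p\mid q}\Bigl(1-\frac{\rho(p)}p\Bigr)^{-1}.
\end{equation}

\begin{thm}[Distribution Theorem]
Let $0<\theta<1/10$ and $A\ge2$. With $q$ running over even integers and $\ell$ over odd primes, we have
\begin{equation}\label{DT}
\sum_{q\le2x^\theta}\ \sum_{\ell\le\sqrt x}|E(q,\ell)|\ll_{\theta,A} x(\log x)^{-A}.
\end{equation}
\end{thm}

We refer to these theorems as MT and DT. The outline of the proof is taken from [FoIw]. Vaughan's identity reduces DT to congruence sums and a bilinear form in which the M\"obius function sits on the long variable. The congruence sums yield to the large sieve for the roots of $\nu^2+1$, with the modulus $q$ inserted as in [FrIw2]. Sections 3 and 4 carry this out in full and claim no novelty.

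The simplification is in the bilinear form, which takes up ten sections of [FrIw2]. There $\gamma_\ell$ stays inside Cauchy's inequality. One must then count pairs of primes in progressions whose moduli are determinants, separate the variables, and find cancellation in the resulting main term. We keep $\ell$ outside, as was done in [FoIw] in the absence of $q$, and are left with sums of the M\"obius function along progressions in $\Z[i]$. The new point is the treatment of $q$. After splitting into residue classes modulo $q$, Parseval's formula shows that a frequency $\xi$ matters only if $q^2\xi$ is close to a rational point with small denominator. If this happens for many $q$, then $\xi$ itself is close to such a point, and the Siegel--Walfisz theorem applies. No main term arises.

\section{Notation and two classical tools}

Throughout, $x$ is large and
\[
X=\sqrt x,\qquad L=\log x,\qquad \theta=\tfrac1{10}-3\delta .
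\]
The letter $\ell$ denotes an odd prime, $\ell\le X$, and $q$ an even integer, $2\le q\le2x^\theta$. We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. For complex numbers we put $w\cdot z=\re\overline wz$. A Gaussian integer is primitive if its coordinates are coprime. The M\"obius function of $\Z[i]$ is denoted by $\tilde\mu$.

A pair $(k,\ell)$ with $0<k\le X$ is called \emph{degenerate} if $\ell\mid k$. There are $O(XL)$ such pairs. They will always carry weights $O(x^\eps)$, so we may discard or restore them at a cost of $O(x^{1/2+\eps})$ for each $q$, which is negligible.

We quote two results. The first is the large sieve; see Theorem 7.7 of [IK].

\begin{lem}\label{LS}
If $\|\alpha_i-\alpha_j\|\ge1/R$ for $i\ne j$, where $R\ge1$, then for any complex numbers $c_n$,
\[
\sum_j\Bigl|\sum_{1\le n\le N}c_ne(n\alpha_j)\Bigr|^2\ll(N+R)\sum_{1\le n\le N}|c_n|^2 .
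\]
\end{lem}

The second is the Siegel--Walfisz theorem for sectors of $\Z[i]$.

\begin{lem}\label{SW}
For $B\ge1$ and $t\ge2$ we have, uniformly in integers $s\ge1$, $a\in\Z[i]$ and arcs $I$,
\[
\sum_{\substack{0<|z|\le t,\ \arg z\in I\\ z\equiv a\ (\mathrm{mod}\ s)}}\tilde\mu(z)\ll_B t^2(\log t)^{-B}.
\]
\end{lem}

\begin{rmks}
Lemma \ref{SW} is the standard consequence of the zero-free region and Siegel's bound for the Hecke $L$-functions of $\Q(i)$; see Section 16 of [FrIw1], and [Mi] for the version with primes. It is often stated for $\sum\tilde\mu(z)\chi'(z)(z/|z|)^j$, with $|j|$ and the modulus of the character $\chi'$ at most a fixed power of $\log t$. To pass to our form, which is trivial for $s>(\log t)^B$, remove the factor $(a,s)$ from $z$, then detect the class by characters and the arc by a Fourier series.
\end{rmks}

\section{The congruence sums}

Fix $q$, choose signs $\sigma_\ell=\pm1$ with $\sigma_\ell E(q,\ell)=|E(q,\ell)|$, and put
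\[
a_n=\sum_{\substack{k^2+\ell^2=n\\ k>0,\ q\mid k}}\sigma_\ell,\qquad
M(t)=\frac1q\sum_{\ell^2\le t}\sigma_\ell\sqrt{t-\ell^2}\qquad(1\le t\le x).
\]
Then $|M(t)|\le t/q$ and
\begin{equation}\label{signs}
\sum_\ell|E(q,\ell)|=\sum_{n\le x}a_n\Lambda(n)-H_qM(x).
\end{equation}
Let $\rho_q(d)=\rho(d)$ if $(d,q)=1$ and $\rho_q(d)=0$ otherwise. Define $r_d(t)$ by
\begin{equation}\label{Ad}
A_d(t)=\sum_{n\le t,\ d\mid n}a_n=\frac{\rho_q(d)}{d}M(t)+r_d(t).
\end{equation}
To bound these remainders we need the spacing property found in [FoIw].

\begin{lem}\label{spacing}
Let $D\ge1/2$. As $(d,\nu)$ runs over the pairs with $D<d\le2D$ and $\nu$ a root of $\nu^2+1$ modulo $d$, the points $\nu/d$ are at least $1/(3D)$ apart modulo $1$. In particular there are $O(D)$ pairs.
\end{lem}

\begin{proof}
Take two different pairs and any integers $\nu_1,\nu_2$ representing the roots. The positive integer
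\[
(\nu_1d_2-\nu_2d_1)^2+(d_1-d_2)^2=(\nu_1^2+1)d_2^2+(\nu_2^2+1)d_1^2-2d_1d_2(\nu_1\nu_2+1)
\]
is a multiple of $d_1d_2$, while $(d_1-d_2)^2\le d_1d_2/2$. Hence $(\nu_1/d_1-\nu_2/d_2)^2\ge1/(2d_1d_2)\ge1/(8D^2)$.
\end{proof}

\begin{prop}\label{typeI}
Uniformly in $q$ and $1\le t\le x$,
\[
\sum_{d\le x^{4/5}}|r_d(t)|\ll q^{-1}x^{1-\delta+\eps}.
\]
\end{prop}

\begin{proof}
Suppose $q\mid k$ and $\ell\nmid k$. Then $d\mid k^2+\ell^2$ if and only if $(d,q)=1$ and $k\equiv\nu\ell\pmod d$ for a root $\nu$, which is then unique. Moreover any pair $(k,\ell)$ with $k\le 2X$, degenerate or not, satisfies only $O(x^\eps)$ congruences $k\equiv\nu\ell\pmod d$, since each of them implies $d\mid k^2+\ell^2$.

Fix a smooth $\psi\ge0$ supported on $[0,1]$ with integral $1$, and let $Y=Xx^{-\delta}$. For $\ell^2\le t$ let $f_\ell$ be the convolution of $Y^{-1}\psi(\cdot/Y)$ with the indicator function of $(0,\sqrt{t-\ell^2}\,]$. It is supported on $[0,2X]$, takes values in $[0,1]$, and differs from that indicator at $O(Y/q)$ multiples of $q$. Its Fourier transform satisfies
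\[
\hat f_\ell(0)=\sqrt{t-\ell^2},\qquad \hat f_\ell(v)\ll_j X(Y|v|)^{-j}\quad(j\ge0).
\]
For $(d,q)=1$ we may therefore replace $A_d(t)$ by
\[
\sum_\nu\sum_\ell\sigma_\ell\sum_{\substack{k\equiv\nu\ell\,(d)\\ q\mid k}}f_\ell(k)
=\frac1{dq}\sum_\nu\sum_\ell\sigma_\ell\sum_{s\in\Z}\hat f_\ell\Bigl(\frac s{dq}\Bigr)e\Bigl(\frac{s\ell\nu\overline q}{d}\Bigr),
\]
and for the other $d$ by zero, with a total error $O(x^\eps XY/q)$ over all $d$. This error is acceptable. The equality is Poisson's formula, and $q\overline q\equiv1\pmod d$. The frequency $s=0$ gives the main term of \eqref{Ad}.

Consider $D<d\le2D$ with $1/2\le D\le x^{4/5}$, and put $N=qDx^{2\delta}$. If $|s|>N/X$ then $Y|s|/(dq)>x^\delta/2$, so these frequencies contribute $O(1)$ on taking $j$ large. Negative $s$ give the complex conjugates of positive $s$. For $1\le s\le N/X$ we separate $d$ from $s$ and $\ell$ by a change of variable, as in [FrIw2]:
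\[
\hat f_\ell\Bigl(\frac s{dq}\Bigr)=\frac1s\int_0^{2N}f_\ell\Bigl(\frac vs\Bigr)e\Bigl(-\frac v{dq}\Bigr)dv .
\]
So the remaining frequencies contribute at most
\begin{equation}\label{freq}
\frac2{qD}\int_0^{2N}\sum_{d,\nu}\Bigl|\sum_{n\le N}c_n(v)e\Bigl(\frac{n\nu\overline q}d\Bigr)\Bigr|dv,
\qquad c_n(v)=\sum_{\substack{s\ell=n\\ s\le N/X}}\frac{\sigma_\ell}sf_\ell\Bigl(\frac vs\Bigr).
\end{equation}
Each $n$ has $O(L)$ prime factors, and $f_\ell(v/s)=0$ unless $s\ge v/(2X)$. Hence
\[
\sum_n|c_n(v)|^2\ll LX\sum_{s\ge v/(2X)}s^{-2}\ll LX^2/v .
\]
By Lemma \ref{spacing} and the inequality $\|q\alpha\|\le q\|\alpha\|$, the $O(D)$ points $\nu\overline q/d$ are at least $1/(3qD)$ apart. By Cauchy's inequality and Lemma \ref{LS}, the integrand in \eqref{freq} is $\ll(DNLX^2/v)^{1/2}$. Thus \eqref{freq} is
\[
\ll (DL)^{1/2}\frac{XN}{qD}\le Lx^{9/10+2\delta}\ll Lq^{-1}x^{1-\delta}.
\]
Summing over the $O(L)$ dyadic ranges completes the proof.
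\end{proof}

\section{Sums over primes}

The main term will come from the following lemma.

\begin{lem}\label{main}
For any even $q\ge 2$, $t\ge2$ and $B\ge1$,
\begin{align*}
m_q(t):=\sum_{b\le t}\mu(b)\frac{\rho_q(b)}b&\ll_B\tau(q)(\log t)^{-B},\\
-\sum_{b\le t}\mu(b)\frac{\rho_q(b)}b\log b&=H_q+O_B\bigl(\tau(q)(\log t)^{-B}\bigr).
\end{align*}
\end{lem}

\begin{proof}
We have $\sum_b\mu(b)\rho_q(b)b^{-s}=\Phi(s)/\zeta_{\Q(i)}(s)$, where
\[
\Phi(s)=\sum_n\frac{\phi_n}{n^{s}}=\prod_p\Bigl(1-\frac{\rho_q(p)}{p^s}\Bigr)\Bigl(1-\frac1{p^s}\Bigr)^{-1}\Bigl(1-\frac{\chi(p)}{p^s}\Bigr)^{-1}.
\]
For $p\nmid q$ the local factor is $1-(p^s-1)^{-2}$ or $(1-p^{-2s})^{-1}$. Hence
\[
\sum_n|\phi_n|n^{-3/4}\ll\prod_{p\mid q}(1-p^{-3/4})^{-2}\ll\tau(q).
\]
By Lemma \ref{SW} with modulus $1$, the coefficients of $1/\zeta_{\Q(i)}(s)$ up to $t/n$ have sum $\ll tn^{-3/4}(\log t)^{-B}$. Therefore $\sum_{b\le t}\mu(b)\rho_q(b)\ll\tau(q)t(\log t)^{-B}$ for every $B$. By partial summation, both sums in the lemma converge at the stated rate as $t\to\infty$. By Abel's theorem their limits are the value and the derivative of $\Phi(s)/\zeta_{\Q(i)}(s)$ at $s=1$. Since $\zeta_{\Q(i)}$ has residue $\pi/4$ there, these are $0$ and $4\Phi(1)/\pi$. The latter equals $H_q$, because the local factor of $\kappa$ is $(1-\rho(p)/p)(1-1/p)^{-1}(1-\chi(p)/p)^{-1}$.
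\end{proof}

Now put $U=x^{1/5}$ and
\[
u(m)=\sum_{c\mid m,\ c>U}\Lambda(c)=\log m-\sum_{c\mid m,\ c\le U}\Lambda(c),
\qquad
\bcal_q=\mathop{\sum\sum}_{bm\le x,\ b>U^3}\mu(b)u(m)a_{bm}.
\]
We have $0\le u(m)\le\log m$, and only $U<m<U^2$ can contribute to $\bcal_q$.

\begin{prop}\label{primes}
Uniformly in $q$,
\[
\sum_\ell|E(q,\ell)|=\bcal_q+O\bigl(\tau(q)q^{-1}xL^{-A-2}\bigr).
\]
\end{prop}

\begin{proof}
By M\"obius inversion, $\sum_{bm=n}\mu(b)u(m)$ equals $\Lambda(n)$ for $n>U$ and vanishes otherwise. Splitting at $b=U^3$ gives Vaughan's identity [Va] in the form
\[
\sum_{n\le x}a_n\Lambda(n)=\sum_{b\le U^3}\mu(b)\Bigl\{A_b(x)\log\frac xb-\int_1^xA_b(t)\frac{dt}t-\sum_{c\le U}\Lambda(c)A_{bc}(x)\Bigr\}+\bcal_q+O(UL).
\]
Insert \eqref{Ad}. All the moduli are at most $U^4=x^{4/5}$ and $\sum_{c\mid d}\Lambda(c)\le L$, so the remainders are acceptable by Proposition \ref{typeI}. The main terms add up to
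\[
-M(x)\sum_{b\le U^3}\mu(b)\frac{\rho_q(b)}b\log b+O\Bigl(\frac{xL}q|m_q(U^3)|\Bigr)
-M(x)\sum_{c\le U}\Lambda(c)\sum_{b\le U^3}\mu(b)\frac{\rho_q(bc)}{bc}.
\]
If $c$ is a power of $p$, then $\rho_q(pc)=\rho_q(c)$ because $q$ is even, and so the last sum over $b$ equals
\[
\frac{\rho_q(c)}c\Bigl(m_{pq}(U^3)-\frac1p\,m_{pq}(U^3/p)\Bigr).
\]
Here $U^3/p\ge U^2$, and $\sum_{c\le U}\Lambda(c)\rho_q(c)/c\ll L$. By Lemma \ref{main} the main terms therefore total $H_qM(x)+O(\tau(q)q^{-1}xL^{-A-2})$, and \eqref{signs} finishes the proof.
\end{proof}

Since $\sum_q\tau(q)/q\ll L^2$, DT is reduced to the bound
\begin{equation}\label{goal}
\sum_q|\bcal_q|\ll xL^{-A}.
\end{equation}

\section{The bilinear form as a sum over progressions}

Let $(k,\ell)$ be non-degenerate with $q\mid k$. Then $k+i\ell$ is primitive and has odd norm, so it is coprime to its conjugate. Each factorization $k^2+\ell^2=mb$ therefore comes from exactly four factorizations
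\[
k+i\ell=\overline wz,\qquad |w|^2=m,\quad|z|^2=b,
\]
and for these $\tilde\mu(z)=\mu(b)$. Moreover $w$ is primitive, $(|w|^2,q)=1$ and $\ell\nmid q$. Keeping these three conditions and restoring the degenerate pairs, we get
\begin{equation}\label{Bq}
|\bcal_q|\le L\sum_{U<|w|^2<U^2}\ \sum_\ell\Bigl|\sum_{z\in\pcal(q,w,\ell)}\tilde\mu(z)\Bigr|+O(x^{1/2+\eps}),
\end{equation}
where $\pcal(q,w,\ell)$ is the set of $z\in\Z[i]$ with
\[
\im\overline wz=\ell,\qquad q\mid w\cdot z,\qquad w\cdot z>0,\qquad U^3<|z|^2\le x/|w|^2 .
\]

This set consists of consecutive terms of an arithmetic progression with difference $qw$. Indeed, since $w$ is primitive, the first condition defines a progression with difference $w$, along which $k=w\cdot z$ increases in steps of $|w|^2$. The second condition selects every $q$th term, and the last two confine $k$ to an interval.

Divide the sum of \eqref{Bq} over $q$ into $O(L^2)$ blocks $Q<q\le2Q$, $W<|w|\le2W$, with
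\[
1\le Q\le2x^\theta,\qquad x^{1/10}\le W\le x^{1/5}.
\]
Let $\bcal(Q,W)$ be the sum of $|\sum_{z\in\pcal}\tilde\mu(z)|$ over the triples $(q,w,\ell)$ of one block. Put
\begin{equation}\label{param}
P=L^{2A+6},\qquad Z=\frac XW,\qquad T=\frac WQ,\qquad C=\Bigl\lceil\frac Z{PQW}\Bigr\rceil .
\end{equation}
For \eqref{goal} it suffices to prove $\bcal(Q,W)\ll xP^{-1/2}$. The ranges of $Q$ and $W$ give
\begin{equation}\label{room}
T\gg x^{3\delta},\qquad \frac{Z}{QW}\gg x^{3\delta},\qquad \frac Z{Q^3}\gg x^{9\delta}.
\end{equation}
In particular $T\ge P$ and $P\le C\ll Z/(PQW)$.

Let $\mu_Z(z)=\tilde\mu(z)$ for $0<|z|\le Z$ and $\mu_Z(z)=0$ otherwise. Every $\pcal$ lies in the disc $|z|\le Z$, and translating $\pcal$ by $cqw$ changes it by at most $2c$ elements. Averaging over $1\le c\le C$, in the manner of Weyl and van der Corput, we find
\[
\sum_{z\in\pcal}\tilde\mu(z)=\sum_{z\in\pcal}J(z,qw)+O(C),\qquad J(z,qw)=\frac1C\sum_{c=1}^C\mu_Z(z+cqw).
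\]
The errors add up to $O(QW^2XC)=O(x/P)$.

We now take absolute values of $J$ and forget $\ell$. For given $q$ and $w$ the sets $\pcal(q,w,\ell)$ are disjoint. Their elements lie in classes $a\in\Z[i]/q\Z[i]$ with
\begin{equation}\label{prim}
(\re a,\im a,q)=1,
\end{equation}
because this common divisor divides both $\ell$ and $q$. For such a class let
\[
\wcal(q,a)=\{w\in\Z[i]:\ |w|\le2W,\ q\mid w\cdot a\}.
\]
By \eqref{prim} the map $w\mapsto w\cdot a$ is onto $\Z/q\Z$, so its kernel consists of $q$ classes. Thus $\wcal(q,a)$ is covered by $q$ grids
\begin{equation}\label{grid}
\{w_0+q(v_1+iv_2):\ v_1,v_2\in\Z,\ |v_1|,|v_2|\le4T\},
\end{equation}
and has $O(QT^2)=O(W^2/Q)$ elements. With a dash indicating \eqref{prim}, we have
\[
\bcal(Q,W)\ll\frac xP+\sum_{Q<q\le2Q}\ \sump_{a\,(q)}\ \sum_{w\in\wcal(q,a)}\ \sum_{\substack{z\equiv a\,(q)\\|z|\le Z}}|J(z,qw)|.
\]
This sum has $O(Q\cdot Z^2\cdot W^2/Q)=O(x)$ terms. By Cauchy's inequality $\bcal(Q,W)\ll x/P+(x\dcal)^{1/2}$, where
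\[
\dcal=\sum_{Q<q\le2Q}\ \sump_{a\,(q)}\ \sum_{w\in\wcal(q,a)}\ \sum_{z\equiv a\,(q)}|J(z,qw)|^2 .
\]
It remains to prove that
\begin{equation}\label{goal2}
\dcal\ll x/P .
\end{equation}

\section{Two Diophantine lemmas}

Put
\[
F(t)=\Bigl|\frac1C\sum_{c=1}^Ce(ct)\Bigr|^2\le\min\bigl(1,(C\|t\|)^{-2}\bigr),
\qquad \eta=\frac P{CT}\le\frac{P^2Q^2}Z .
\]
By \eqref{room} we have
\begin{equation}\label{small}
P^6Q\eta=o(1).
\end{equation}
Call a real number $\alpha$ \emph{major} if $\|r\alpha\|\le\eta$ for some integer $1\le r\le P$. The first lemma is a form of Vinogradov's familiar estimate.

\begin{lem}\label{minor}
If $\alpha$ is not major, then for every real $t$,
\[
\sum_{|v|\le4T}F(t+v\alpha)\ll T/P .
\]
\end{lem}

\begin{proof}
Dirichlet's theorem gives coprime $b,r$ with $1\le r\le1/\eta$ and $|r\alpha-b|\le\eta\le1/r$. By hypothesis $r>P$. For $0<|v-v'|\le r/2$ we have $\|(v-v')\alpha\|\ge1/(2r)$, so the $v$ in an interval of length $r/2$ contribute $O(1+r/C)$. The whole sum is
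\[
\ll\Bigl(1+\frac Tr\Bigr)\Bigl(1+\frac rC\Bigr)=1+\frac Tr+\frac rC+\frac TC,
\]
and each of the four terms is at most $T/P$.
\end{proof}

The second lemma is a case of Weyl's principle that a polynomial which is often near an integer has nearly rational coefficients; compare Lemma 4.5 of [GT]. Thanks to \eqref{small}, three values of the polynomial are enough to prove it.

\begin{lem}\label{weyl}
Let $t$ be real, and suppose that $q^2t$ is major for more than $Q/P$ values of $q$ in $(Q,2Q]$. Then $\|st\|\ll P^8/Z$ for some positive integer $s\ll P^7$.
\end{lem}

\begin{proof}
It is enough to obtain $\|st\|\ll P^6\eta/Q^2$. For some $r\le P$ the number $\alpha=rt$ satisfies $\|q^2\alpha\|\le\eta$ for more than $Q/P^2$ values of $q$. If $Q\le2P^2$, take $s=rq^2$ with any one of them. Otherwise there are three of them, $q_1<q_2<q_3$, with $q_3-q_1\ll P^2$. Consider
\[
s_0=(q_2-q_1)(q_3-q_1)(q_3-q_2)=(q_3-q_2)q_1^2-(q_3-q_1)q_2^2+(q_2-q_1)q_3^2 .
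\]
The first expression shows that $1\le s_0\ll P^6$, and the second that $\omega=\|s_0\alpha\|\ll P^2\eta$. If $j$ is a positive integer with $j\omega\le1/2$, then
\[
j\omega=\|js_0\alpha\|\le s_0\|j\alpha\| .
\]
By \eqref{small} we may take $j=q_2^2-q_1^2$, for which $2Q<j\ll P^2Q$ and $\|j\alpha\|\le2\eta$. This gives $\omega\le s_0\eta/Q$. By \eqref{small} again we may now take $j=q_1^2$, which gives $\omega\le s_0\eta/Q^2$. So $s=rs_0$ has the required property.
\end{proof}

\section{Estimation of $\dcal$. Conclusion of DT}

For $\xi=\xi_1+i\xi_2$ in the torus $\C/\Z[i]$ put
\[
S(\xi)=\sum_z\mu_Z(z)e(z\cdot\xi),\qquad S_{q,a}(\xi)=\sum_{z\equiv a\,(q)}\mu_Z(z)e(z\cdot\xi).
\]
Translation by $cqw$ preserves the class $a$, so Parseval's formula gives
\[
\sum_{z\equiv a\,(q)}|J(z,qw)|^2=\int|S_{q,a}(\xi)|^2F(qw\cdot\xi)\,d\xi .
\]

Let $\M_q$ be the set of $\xi$ for which both $q^2\xi_1$ and $q^2\xi_2$ are major. On a grid \eqref{grid} we have $qw\cdot\xi=qw_0\cdot\xi+v_1q^2\xi_1+v_2q^2\xi_2$. If $\xi\notin\M_q$, we apply Lemma \ref{minor} to one of $v_1,v_2$ and sum trivially over the other. If $\xi\in\M_q$, we use $F\le1$. In either case
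\[
\sum_{w\in\wcal(q,a)}F(qw\cdot\xi)\ll\frac{W^2}Q\Bigl(\frac1P+\mathbf 1_{\M_q}(\xi)\Bigr).
\]
The right side does not depend on $a$, and we now extend the summation to all classes $a$. By orthogonality,
\[
\sum_{a\,(q)}|S_{q,a}(\xi)|^2=\frac1{q^2}\sum_{b\in\Z[i]/q\Z[i]}\Bigl|S\Bigl(\xi+\frac bq\Bigr)\Bigr|^2 .
\]
Since $\M_q$ is invariant under the translations $\xi\mapsto\xi+b/q$, all $b$ give the same integral. Therefore
\[
\dcal\ll W^2\int\Bigl(\frac1P+\frac1Q\sum_{Q<q\le2Q}\mathbf 1_{\M_q}(\xi)\Bigr)|S(\xi)|^2d\xi .
\]
Let $\M$ be the set of $\xi$ which lie in more than $Q/P$ of the sets $\M_q$. As $\int|S|^2\ll Z^2$ and $W^2Z^2=x$, we obtain
\begin{equation}\label{last}
\dcal\ll\frac xP+W^2\int_{\M}|S(\xi)|^2d\xi .
\end{equation}

By Lemma \ref{weyl}, for $\xi\in\M$ there are $s_1,s_2\ll P^7$ with $\|s_1\xi_1\|,\|s_2\xi_2\|\ll P^8/Z$. So $\M$ has measure $O(P^{30}Z^{-2})$, and each of its points has the form $\xi=b/s+\xi'$ with $b\in\Z[i]$, $s\ll P^{14}$ and $|\xi'|\ll P^8/Z$. Split $S(\xi)$ into classes modulo $s$, and remove $e(z\cdot\xi')$ by partial summation in $|z|$ and $\arg z$. Since $Z\ge x^{3/10}$, Lemma \ref{SW} gives
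\[
S(\xi)\ll s^2(1+Z|\xi'|)^2Z^2L^{-B}\ll Z^2P^{-16}
\]
once $B$ is large in terms of $A$. The last term of \eqref{last} is thus $O(xP^{-2})$. This proves \eqref{goal2}, hence \eqref{goal}, and with it DT. \qed

\section{Derivation of MT}

Opening $\beta_k$ by \eqref{beta} and using \eqref{E} with $q=2h$, we have
\[
G(x)=\sum_h\lambda_h\sum_{\ell\le X}\gamma_\ell\Bigl(\frac{H_{2h}}{2h}\sqrt{x-\ell^2}+E(2h,\ell)\Bigr).
\]
Since $|\lambda_h\gamma_\ell|\le L$, the terms $E(2h,\ell)$ contribute $O(xL^{-A})$, by DT with $A+1$ in place of $A$. For squarefree $h$,
\[
\frac{H_{2h}}{2h}=\frac{4\kappa}{\pi h}\prod_{p\mid h,\ p>2}\frac p{p-\rho(p)}=\frac{4\kappa}\pi g(h),
\]
and partial summation from \eqref{gamma} gives
\[
\sum_{\ell\le X}\gamma_\ell\sqrt{x-\ell^2}=\int_0^X\sqrt{x-t^2}\,dt+O(xL^{-A-1})=\frac\pi4x+O(xL^{-A-1}).
\]
Finally $|V|\le\prod_{p\le x}(1+g(p))\ll L$, and \eqref{MT} follows. \qed

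\end{document}
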